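\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\def\GL{{\rm GL}}
\def\ep{{\varepsilon}}
\def\la{{\lambda}}
\def\fS{{\mathfrak S}}
\def\sC{{\mathcal C}}
\def\sD{{\mathcal D}}
\def\sU{{\mathcal U}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Bad primes for symmetric minors and Pfaffians]{Bad primes for the syzygies of symmetric minors and Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{determinantal ideal, Pfaffian, Betti number, Casimir operator, rational cohomology}
\subjclass[2020]{13D02, 13C40, 20G10, 20G43}

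\begin{abstract}
A prime $p$ is bad for an ideal defined over the integers if its graded Betti numbers in characteristics $p$ and $0$ differ. For the $t$-minors of a generic symmetric $N\times N$ matrix, $t\geq2$, we prove that a prime $p\geq5$ is bad if $p<N-t+1$ and good if $p>N-t+1$. For the Pfaffians of size $2t\geq8$, we prove that an odd prime is bad if $p<N-2t$ and good if $p>N-2t$. Slightly weaker results hold for $p=3$ in the first case and for smaller Pfaffians. The proofs use a Casimir operator and the rational cohomology of orthogonal and symplectic groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lascoux's resolution \cite{La} of the generic determinantal ideals has counterparts, due to J\'ozefiak, Pragacz and Weyman \cite{JPW}, for the minors of a generic symmetric matrix and the Pfaffians of a generic alternating matrix. All three are constructed in characteristic zero, and all three can fail in positive characteristic. Hashimoto \cite{Ha} found extra syzygies of generic minors in characteristic $3$. Kurano \cite{Ku} found them in characteristic $2$ for the $4$-Pfaffians of an $8\times8$ matrix, and Andersen \cite{An} in characteristic $5$ for the $2$-minors of a symmetric $7\times7$ matrix; see also the survey \cite{Ha2}. The case of symmetric $2$-minors is closely related to the homology of matching complexes \cite{RR}, where Bouc \cite{Bou} found $3$-torsion and Jonsson \cite{Jo} detected, by computer, torsion at the odd primes up to $13$. These examples raise the problem of deciding, for a given size and rank, which primes change the Betti numbers. We call such primes {\it bad} and the others {\it good}.

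We show here that the answer is governed by the corank. For the $t$-minors of a symmetric $N\times N$ matrix, every odd prime $p>N-t+1$ is good, and for the $2t$-Pfaffians every odd prime $p>N-2t$ is good; see Theorem \ref{good}. In particular, the characteristic zero Betti numbers remain valid for primes much smaller than the degrees of the equations. The proof follows a torsion class of least degree through one step of restriction between general linear groups and compares two Casimir eigenvalues.

We then prove that these bounds are sharp to within one. For symmetric minors with $t\geq2$, every prime $5\leq p<N-t+1$ is bad. For Pfaffians with $t\geq3$, every odd prime $p<N-2t$ is bad, except possibly when $(t,p)=(3,7)$; see Theorem \ref{bad}. This gives an exact criterion whenever the boundary value $N-t+1$, or $N-2t$, is not the prime in question (Corollary \ref{criterion}). The main step converts the Koszul complex into the cohomology of a parabolic subgroup of a larger orthogonal or symplectic group (Proposition \ref{parabolic}). Extra syzygies are then forced by a cohomology class of a Weyl module of degree $2p$ (Proposition \ref{nonzero}).

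Some of the ingredients are classical. The homotopy in Section 3 is Kostant's \cite{Ko}, which was used for matching complexes in \cite{DW}, and the exact sequence there extends one of Bouc \cite{Bou}. In characteristic zero, the link between these resolutions and the cohomology of nilradicals is well known; see \cite{JW,EH}. In characteristic $p$ we obtain such a link from the duality between exterior and symmetric powers developed in \cite{AB,Do2}.

Our solution is not complete. We do not treat $p=2$, and we do not decide the boundary value when it is prime. In three special cases, listed in Theorem \ref{bad}, we prove that $p$ is bad only beyond a larger explicit bound on $N$.

\section{Symmetric and Pfaffian determinantal rings}

Fix a sign $\ep=\pm1$ and an integer $d\geq1$, which is even if $\ep=-1$. Let $(\Pi,\Pi')$ be the pair of functors $(S^2,\Lambda^2)$ if $\ep=1$, and $(\Lambda^2,S^2)$ if $\ep=-1$. For a commutative ring $A$, let $V=A^N$ have basis $e_1,\ldots,e_N$ and put $S=S(\Pi V)$. We grade $S$ by the degree in $V$, so that {\it the matrix entries have degree $2$}. Let
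$$R=R_A(N)=S/I,$$
where $I$ is generated by the minors of size $d+1$ if $\ep=1$, and by the Pfaffians of size $d+2$ if $\ep=-1$. We will use the notation
\begin{equation}\label{notn}
\begin{gathered}
\theta=\frac{d-\ep}2,\qquad L=N-2\theta=N-d+\ep,\\
k_m=\frac{m(m-\ep)}2,\qquad r_m=m(m+2\theta)=2k_m+md.
\end{gathered}
\end{equation}
Note that $r_L=NL$ and $k_L=k_m+m(L-m)+k_{L-m}$. If $L\leq0$, then $I=0$.

For a graded $S$-module $M$, let $K(M)=\Lambda(\Pi V)\otimes M$ be its Koszul complex. Its homology in homological degree $i$ and internal degree $n$ is
$$T_{i,n}(M)=\Tor_i^S(M,A)_n.$$
The ring $R_{\mathbb Z}(N)$ is a free abelian group \cite{DP}. Hence $p$ is bad for $N$ if and only if some $T_{i,n}(R_{\mathbb Z}(N))$ has $p$-torsion. The complex $K(R(N))$ is the sum of those weight spaces of $K(R(N+1))$ whose last coordinate is zero. Thus, {\it a prime which is bad for $N$ is bad for all larger $N$}.

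From now on, $p$ is an odd prime and $2$ is invertible in $A$. Let $U=A^d$ carry a nondegenerate $\ep$-symmetric form, let $H=O(U)$ or $Sp(U)$ be its isometry group, and put $B=S(V\otimes U)$. If $\sum_\alpha u_\alpha\otimes u^\alpha$ is the tensor with $(u_\alpha,u^\beta)=\delta_{\alpha,\beta}$, then
$$e_ae_b\longmapsto \sum_\alpha(e_a\otimes u_\alpha)(e_b\otimes u^\alpha)$$
makes $B$ an $S$-algebra. We need the following facts, where $F$ is an algebraically closed field of characteristic $\neq2$.
\begin{itemize}
\item[(F1)] The map above induces an isomorphism $R_F\cong B^H$ \cite{DP}.
\item[(F2)] $R_F$ is a normal Cohen--Macaulay domain \cite{Kutz,KL,Go}. If $\ep=1$ and $d<N$, then its class group has order $2$, and it is Gorenstein if and only if $N-d$ is odd \cite{Go,Go2}.
\item[(F3)] In characteristic zero, for $L\geq1$, the module $\Tor_i^S(R,F)$ is the sum of the Schur modules of $V$ labelled by
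$$(m+\alpha_1,\ldots,m+\alpha_m,m^{d-\ep},\alpha'_1,\alpha'_2,\ldots).$$
Here $0\leq m\leq L$, $(-\ep)^m=1$, the partition $\alpha$ has at most $m$ rows and $L-m$ columns, and $i=k_m+|\alpha|$; see \cite{JPW} or \cite[\S\S6.3--6.4]{We}.
\end{itemize}
The partition in (F3) has size $n=2i+md$, and $k_m\leq i\leq k_L-k_{L-m}$. In particular, $r_m\leq n\leq NL$.

A sign $\chi=\pm1$ will also denote the trivial or the determinant character of $H$, where $\chi=-1$ is allowed only if $\ep=1$. Put $R^\chi=(B\otimes\chi)^H$.

\begin{lemma}\label{table}
Let $F$ have characteristic $p$, where $p$ is good for $N$. Assume $L\geq2$, with $L$ odd if $\chi=-1$. If $T_{i,n}(R^\chi)\neq0$, then $n=2i+md$ for some $m\geq0$ with $r_m\leq n$ and $(-\ep)^m=\chi$.
\end{lemma}

\begin{proof}
For $\chi=1$ this follows from (F3). Let $\chi=-1$. The normal domain $B^{SO(U)}=R\oplus R^\chi$ is finite over $R$, so $R^\chi$ is reflexive of rank one. Its elements are odd in each of $d$ orthonormal coordinates of $U$, and so have degree at least $d$. In degree $d$ it contains $\binom Nd>1$ independent maximal minors. Hence it is not free. Since $N-d$ is even, (F2) shows that $R^\chi$ is the canonical module of $R$, up to a shift. Its minimal resolution is therefore dual to that of $R$.

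By (F3), the last term of the resolution of $R$ has $(i,n)=(k_L,r_L-d)$. This determines the shift:
$$T_{i,n}(R^\chi)\cong T_{k_L-i,\,r_L-n}(R)^*.$$
If the right hand side is nonzero, then $r_L-n=2(k_L-i)+m'd$ and $i\geq k_{L-m'}$ for some even $m'\leq L$. Take $m=L-m'$.
\end{proof}

\section{Bounding the bad primes}

In this section $A=\mathbb Z_{(p)}$. Our goal is the following bound, whose proof needs two lemmas.

\begin{theorem}\label{good}
Every odd prime $p\geq L$ is good for $N$.
\end{theorem}

Let $E_{a,b}$ be the matrix units in $\mathfrak{gl}_N$. On a polynomial $\GL(V)$-module of degree $n$, define
$$C=\frac12\Big(\sum_{a,b}E_{a,b}E_{b,a}-Nn\Big)+\theta n.$$
On $V^{\otimes n}$, this operator is $\theta n$ plus the sum of all transpositions. On a highest weight vector of weight $\mu$, it acts by the scalar
$$c(\mu)=\sum_{(a,b)\in\mu}(b-a+\theta).$$

Let $M$ be the part of $R(N+1)$ of degree one in $e_{N+1}$, regarded as an $S$-module with an action of $\GL(V)$. By (F1), applied in characteristics $0$ and $p$, the modules $R\subseteq B$ and $M\subseteq B\otimes U$ are pure sublattices. Their rational spans are the spaces of $H$-invariants.

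\begin{lemma}\label{casimir}
The operator $C$ acts as $0$ on the homology of $K(R)$, and as $\theta$ on the homology of $K(M)$.
\end{lemma}

\begin{proof}
Let $\partial$ be the differential of $K(B)$, and let $D_{a,\alpha}$ be differentiation with respect to $e_a\otimes u_\alpha$. Define
$$\partial^*(z\otimes f)=\frac12\sum_{a,b,\alpha,\beta}(u_\alpha,u_\beta)\,(e_ae_b\wedge z)\otimes D_{a,\alpha}D_{b,\beta}f.$$
Let $\Omega$ be the Casimir element of ${\rm Lie}(H)$, normalised to act on $U^{\otimes j}$ as $j\theta+\sum_{a<b}(s_{ab}-\gamma_{ab})$. Here $s_{ab}$ swaps two factors, while $\gamma_{ab}$ contracts them and inserts $\sum u_\alpha\otimes u^\alpha$. We claim that
\begin{equation}\label{laplace}
\partial\partial^*+\partial^*\partial=C-\Omega\quad\text{on }K(B).
\end{equation}

Both sides are natural in $V$. So it suffices to compare them over $\mathbb Q$, for $N=n$, on the weight space $(1^n)$. In homological degree $i$, this space is spanned by matchings on $\{1,\ldots,n\}$ with $i$ edges $e_ae_b$ and with a vector of $U$ at each unmatched point. Let $\tau$ be the sum of the transpositions of a matched point with an unmatched point.

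In $\partial\partial^*+\partial^*\partial$, the terms removing one edge and creating a disjoint edge cancel. Removing and restoring an edge gives the scalar $d$. Removing an edge and creating one which shares exactly one end with it gives a term of $\tau$. Creating and then removing an edge gives $\gamma_{ab}$. Thus the left hand side of \eqref{laplace} is
$$di+\tau+\sum\gamma_{ab},$$
where the sum is over the pairs of unmatched points.

In $C$, the transposition of the two ends of an edge acts as $\ep$. The four transpositions between two edges cancel in pairs, since edges anticommute. Hence
$$C=\theta n+\ep i+\tau+\sum s_{ab},\qquad \Omega=(n-2i)\theta+\sum(s_{ab}-\gamma_{ab}).$$
As $\ep+2\theta=d$, this proves \eqref{laplace}.

The operator $\partial^*$ commutes with $H$. By purity, it preserves $K(R)$, and $\partial^*\otimes1$ preserves $K(M)$. Finally, $\Omega$ vanishes on $B^H$, and $\Omega\otimes1=1\otimes\Omega=\theta$ on $(B\otimes U)^H$.
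\end{proof}

\begin{lemma}\label{degree}
If $T_{i,n}(R)$ has nonzero torsion, then $n<NL$.
\end{lemma}

\begin{proof}
Over a field, let $n_0$ be the largest internal degree in the minimal resolution of $R$. Since $R$ is Cohen--Macaulay, the dual complex is again a minimal resolution, so $n_0$ occurs only in the last homological degree. Thus $n_0$ is the degree of the numerator of the Hilbert series. It is therefore independent of the field, and $n_0\leq NL$ by (F3). Torsion in $T_{i,n}(R)$ gives homology modulo $p$ in both homological degrees $i$ and $i+1$. Hence $n<n_0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{good}.}
Suppose that $p$ is bad for some $N$ with $L\leq p$. Choose $N$ minimal, and then choose $n$ minimal such that some $T_{i,n}(R)$ has nonzero torsion. The elements of $T_{i,n}(R)$ killed by $p$ form a $\GL(V)$-submodule. Let $\mu$ be its lexicographically largest weight, and let $v\neq0$ be a vector of that weight in it. Then $\mu$ is a partition and $v$ is a highest weight vector. The minimality of $N$ and Lemma \ref{degree} give
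\begin{equation}\label{last}
1\leq\mu_N\leq n/N<L\leq p.
\end{equation}
By Lemma \ref{casimir}, we have $c(\mu)\equiv0\pmod p$.

Regard $v$ as a class for $R(N+1)$, and put $w=E_{N+1,N}v$. Then $pw=0$. Also, $w\neq0$, because $E_{N,N+1}w=\mu_Nv\neq0$. Since $E_{N+1,N}$ commutes with $E_{a,b}$ for $a<b\leq N$, the class $w$ is a highest weight vector for $\mathfrak{gl}_N$. Its weight is obtained from $\mu$ by removing the box $(N,\mu_N)$. Hence the operator $C$ of $\GL(V)$ satisfies
\begin{equation}\label{Cw}
Cw=-(\mu_N-N+\theta)w.
\end{equation}

Let $K'$ be the part of $K(R(N+1))$ of degree one in $e_{N+1}$. The vector $e_{N+1}$ occurs either in the ring or in the exterior algebra. This gives an exact sequence of complexes of $\GL(V)$-modules
$$0\longrightarrow K_\bullet(M)\longrightarrow K'_\bullet\longrightarrow V\otimes K_{\bullet-1}(R)\longrightarrow0.$$
The image of $w\in H_i(K')$ lies in $V\otimes T_{i-1,n-2}(R)$, which is torsion free by the choice of $n$. So $w$ comes from the homology of $K(M)$, and $Cw=\theta w$ by Lemma \ref{casimir}. Comparing with \eqref{Cw} yields
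$$\mu_N\equiv N-2\theta=L\pmod p.$$
This contradicts \eqref{last}.\hfill\qed

\section{Syzygies and the cohomology of a parabolic subgroup}

For the rest of the paper, $A=F$ is algebraically closed of characteristic $p$. We write $\Delta(\la)$ and $\nabla(\la)$ for Weyl and induced modules, and use \cite{Ja} for their standard properties. A {\it good filtration} is a filtration by induced modules. The following modules have one:
\begin{itemize}
\item[(G1)] tensor products of modules with a good filtration \cite[II.4.21]{Ja};
\item[(G2)] restrictions of induced modules from $\GL_e$ to $SO_e$ or $Sp_e$ \cite{Do,Br};
\item[(G3)] the $\GL_e$-modules $S^i(S^2F^e)$ and $S^i(\Lambda^2F^e)$. Their factors are the $\nabla(\kappa)$, each once, where $\kappa$ is a partition of $2i$ with at most $e$ parts and with even rows, respectively even columns \cite{Bo}.
\end{itemize}

Let $W=F^l$ with $l\geq1$. Extend the form on $U$ hyperbolically to
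$$U'=W^*\oplus U\oplus W,$$
and let $G$ be the isometry group of $U'$. The stabiliser of $W^*$ in $G$ is $P=(\GL(W)\times H)\ltimes Q$, where $Q$ is unipotent with Lie algebra
$$\mathfrak q=(W^*\otimes U)\oplus\Pi'W^*,\qquad[\xi\otimes u,\xi'\otimes u']=(u,u')\,\xi\xi'.$$
The summand $\Pi'W^*$ is central. The map $x\mapsto1+x+x^2/2$ identifies $Q$ with $\mathfrak q$, equipped with the product $x+y+\frac12[x,y]$. We inflate modules for $\GL(W)$ or $H$ to $P$.

\begin{proposition}\label{parabolic}
Let $\la$ be a partition of $n$ with at most $l$ parts and with $\la_1\leq N$. If $T_{i,n}(R^\chi)=0$ for all $i<i_0$, then
$$\Ext^j_P(\Delta(\la),\chi)=0\quad\text{for all }j>n-i_0.$$
\end{proposition}

\begin{proof}
Let $\sC$ be the part of degree $n$ in $W$ of the normalised Hochschild complex of $Q$ with trivial coefficients. Put $\sD=(\sC\otimes\chi)^H$. These are bounded complexes of polynomial functors of $W$. We have
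$$F[Q]=S(W\otimes U)\otimes S(\Pi'W).$$
By the Cauchy filtration and (G1)--(G3), the terms of $\sC$ have good filtrations for $\GL(W)\times H^\circ$. Since $H/H^\circ$ has order prime to $p$, the terms of $\sD$ have good filtrations for $\GL(W)$, and
\begin{equation}\label{hochschild}
\Ext_P^j(\Delta(\la),\chi)=H^j\big(\Hom_{\GL(W)}(\Delta(\la),\sD)\big).
\end{equation}
The complex on the right consists of the highest weight vectors of weight $\la$. It does not change when $W$ is enlarged, so we may assume $\dim W\geq n$.

For $\alpha\in\mathbb N^N$ with $|\alpha|=n$, put $\Lambda^\alpha W=\Lambda^{\alpha_1}W\otimes\cdots\otimes\Lambda^{\alpha_N}W$. We claim that
\begin{equation}\label{signed}
\bigoplus_\alpha H^j\big(\Hom_{\GL(W)}(\Lambda^\alpha W,\sD)\big)\cong T_{n-j,n}(R^\chi).
\end{equation}

Let $\mathsf C=\Hom_{\GL(W)}(W^{\otimes n},\sC)$ be the multilinear part of $\sC$. As $p$ is odd, $\Lambda^\alpha W$ is the largest quotient of $W^{\otimes n}$ on which the Young subgroup $\fS_\alpha$ acts by the sign character. Therefore
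\begin{equation}\label{twist}
\bigoplus_\alpha\Hom_{\GL(W)}(\Lambda^\alpha W,\sC)\cong(\mathsf C\otimes{\rm sgn}\otimes V^{\otimes n})^{\fS_n}.
\end{equation}
The enveloping algebra $\sU(\mathfrak q)$ and the distribution algebra of $Q$ agree in multilinear weights. So $\mathsf C^*$ is the multilinear part of the normalised bar complex of $\sU(\mathfrak q)$. The dual of \eqref{twist} is the complex of coinvariants $(\mathsf C^*\otimes{\rm sgn}\otimes V^{*\otimes n})_{\fS_n}$. In other words, it is obtained by substituting the purely odd superspace $V^*$ for $W^*$.

This substitution is right exact and commutes with tensor products. Applied to the defining presentation of $\sU(\mathfrak q)$, it gives the enveloping algebra of the Lie superalgebra $\mathfrak s$ with
$$\mathfrak s_{\bar1}=V^*\otimes U,\qquad\mathfrak s_{\bar0}=\Pi V^*,\qquad[\xi\otimes u,\xi'\otimes u']=(u,u')\,\xi\xi',$$
where $\mathfrak s_{\bar0}$ is central. Thus \eqref{twist} is the degree $n$ part of the dual bar complex of $\sU(\mathfrak s)$.

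The Koszul resolution $\sU(\mathfrak s)\otimes\Lambda(\mathfrak s_{\bar0})\otimes\Gamma(\mathfrak s_{\bar1})$ of the trivial module, where $\Gamma$ denotes divided powers, embeds naturally in the bar resolution \cite{May}. We obtain an $H$-equivariant quasi-isomorphism from \eqref{twist} to the Chevalley--Eilenberg complex, whose term in cohomological degree $n-i$ is
$$\Lambda^i(\Pi V)\otimes S^{n-2i}(V\otimes U).$$
Up to a nonzero scalar, its differential is that of $K(B)$. Both complexes are bounded, and their terms are filtered by tensor products of exterior or symmetric powers of $U$. By (G1) and (G2), these terms have no higher $H^\circ$-cohomology. Hence taking $\chi$-semi-invariants preserves the quasi-isomorphism. This proves \eqref{signed}.

Finally, $\Delta(\la)$ has a finite coresolution
$$0\to\Delta(\la)\to X^0\to X^1\to\cdots$$
by sums of indecomposable tilting modules whose highest weights $\mu$ are partitions dominated by $\la$. Such a tilting module is a summand of $\Lambda^{\mu'}W$ \cite{Do2}, and $\mu'$ has $\mu_1\leq N$ parts. By \eqref{signed}, each complex $\Hom(X^s,\sD)$ has cohomology only in degrees $\leq n-i_0$. As the terms of $\sD$ have good filtrations, $\Hom(\Delta(\la),\sD)$ is quasi-isomorphic to the total complex of $\Hom(X^\bullet,\sD)$. There $X^s$ contributes only in degrees $\leq n-i_0-s$. The result follows from \eqref{hochschild}.
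\end{proof}

For a partition $\eta$ with at most $l$ parts, put $\Delta_G(\eta)=({\rm Ind}_P^G\nabla(\eta))^*$. Its restriction to $G^\circ$ is the Weyl module of highest weight $\eta$. We write $\nabla'(\eta)$ for the induced module of $\GL(U')$.

\begin{corollary}\label{vanish}
Assume that $p$ is good for $N$, and that $L$ is odd if $\ep=1$. Let $\nu$ be a nonzero partition with at most $l$ parts such that $\nu_1+l\leq L$ and the $\GL(W)$-module $\Delta(\nu)$ is simple. Let $m$ be the largest integer with
$$r_m\leq r_l+|\nu|\quad\text{and}\quad(-\ep)^m=(-\ep)^l,$$
and put $b=\frac12(|\nu|+(m-l)d)$.
\begin{itemize}
\item[(1)] We have $H^j(G,\Delta_G(\nu))=0$ for $j>b$.
\item[(2)] If $l=1$ or $\nu_1+l\leq p+2$, then $H^j(G,\nabla'(\nu)^*)=0$ for $j>b$.
\end{itemize}
\end{corollary}

\begin{proof}
Put $\chi=(-\ep)^l$ and $h=l+2\theta$, and write $\widetilde\eta=\eta+(h^l)$. The variety $G/P$ has dimension $D=ld+k_l$. Its canonical bundle corresponds to the character $\det\mathfrak q=(\det W)^{-h}\otimes\chi$. Kempf vanishing, Serre duality and Frobenius reciprocity give
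\begin{equation}\label{serre}
H^j(G,\Delta_G(\eta))\cong\Ext_P^{j+D}(\nabla(\widetilde\eta),\chi).
\end{equation}
Suppose $\eta_1\leq\nu_1$ and $|\eta|\leq|\nu|$. Then $\widetilde\eta_1\leq N$, and $\widetilde\eta$ has size $n=r_l+|\eta|$. By Lemma \ref{table}, we have $T_{i,n}(R^\chi)=0$ for $i<(n-md)/2$. So Proposition \ref{parabolic} yields
\begin{equation}\label{bound}
\Ext_P^{j+D}(\Delta(\widetilde\eta),\chi)=0\quad\text{for }j>b-\tfrac12(|\nu|-|\eta|).
\end{equation}
Taking $\eta=\nu$ proves (1).

For (2), the module $\nabla'(\nu)^*$ has a Weyl filtration over $G^\circ$, by (G2). The multiplicities are those of characteristic zero. By Littlewood's restriction rule, which applies since $2l<\dim U'$, the highest weights are $\nu$ and certain $\eta\subset\nu$ with $|\eta|\leq|\nu|-2$.

If $\ep=1$, the filtration by highest weights is $G$-stable, and its sections are sums of modules $\Delta_G(\eta)$ and $\Delta_G(\eta)\otimes\det$. Their multiplicities are determined by the dimensions of the eigenspaces, on weight spaces, of a reflection in $H$ normalising the maximal torus. These dimensions are the same as in characteristic zero, where the twists by $\det$ do not occur. So, for either sign $\ep$, the $G$-module $\nabla'(\nu)^*$ is filtered by the $\Delta_G(\eta)$.

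It remains to treat the factors with $|\eta|\leq|\nu|-2$. If $l=1$, or if $\eta_1-\eta_l+l-1\leq p$, then $\Delta(\widetilde\eta)=\nabla(\widetilde\eta)$, and \eqref{serre} and \eqref{bound} apply directly. Otherwise $\eta_1-\eta_l+l-1=p+1$. In this case only the highest root contributes to Jantzen's sum formula. Every composition factor of $\Delta(\widetilde\eta)$ other than its head then has its highest weight in the lowest alcove. Such a factor is a Weyl module to which \eqref{bound} applies. The long exact sequences now show that \eqref{bound} holds for the head, and hence for $\nabla(\widetilde\eta)$, with the bound increased by one. The increased bound is at most $b$, so (2) follows from \eqref{serre}.
\end{proof}

\section{Weyl modules of degree $2p$}

We now produce cohomology in high degree. For a dominant $p$-regular weight $\la$ of a connected reductive group, put
$$\ell(\la)=\sum_{\alpha>0}\lfloor\langle\la+\rho,\alpha^\vee\rangle/p\rfloor.$$
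If $\mu$ is dominant and strongly linked to $\la$, written $\mu\uparrow\la$, then
\begin{equation}\label{top}
\dim\Ext^j(\nabla(\la),\nabla(\mu))=\begin{cases}1,&\text{if }j=\ell(\la)-\ell(\mu);\\0,&\text{if }j>\ell(\la)-\ell(\mu).\end{cases}
\end{equation}
See Parker \cite{Pa} and Ryom-Hansen \cite{RH}. (In \cite{RH} the first argument is the socle of $\nabla(\la)$. The other composition factors contribute only in smaller degrees, by \cite[II.6.20]{Ja}.)

Define partitions $\nu(1)\rhd\nu(2)\rhd\cdots\rhd\nu(p+1)$ of $2p$ by
$$\nu(1)=(2p),\qquad\nu(a)=((p-a+2)^2,2^{a-2})\;\;(2\leq a\leq p),\qquad\nu(p+1)=(1^{2p}).$$
Thus $\nu(a)$ has $a$ parts for $a\leq p$, and $\nu(a)'=\nu(p+2-a)$.

\begin{lemma}\label{chain}
\begin{itemize}
\item[(1)] The partitions of $2p$ with empty $p$-core and even rows are the $\nu(a)$ with $a$ odd. Those with empty $p$-core and even columns are the $\nu(a)$ with $a$ even.
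\item[(2)] Let $1\leq l\leq a\leq p+1$ with $(l,a)\neq(1,p+1)$, and suppose that $\nu(a)$ has at most $e$ parts. Then the largest $j$ with $\Ext^j_{\GL_e}(\nabla(\nu(l)),\nabla(\nu(a)))\neq0$ is $2(a-l)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\rho=(p-1,\ldots,1,0)$. A partition $\kappa$ of $2p$ with even rows has at most $p$ parts. Its core is empty exactly when $\kappa+\rho$ is obtained from $\rho$, up to order, by adding $2p$ to one entry $x$, or by adding $p$ to two entries $x<y$. The resulting partitions are
$$(p+x+1,1^{p-1-x})\quad\text{and}\quad(y+1,x+2,2^{p-1-y},1^{y-x-1}).$$
The first has even rows if and only if $x=p-1$. The second has even rows if and only if $y=x+1$ is odd. Together with conjugation, this proves (1).

Extension groups between induced polynomial modules do not depend on $e$, provided both partitions have at most $e$ parts \cite{Do2}. So, for $a\leq p$, we may prove (2) for $\GL_p$. For $2\leq a\leq p$, the weight $\nu(a)+\rho$ arises by adding $p$ to the entries $p-a$ and $p-a+1$ of $\rho$. Also, $\nu(1)+\rho=(3p-1,p-2,\ldots,0)$. These weights are regular, and
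$$\ell(\nu(a))=2(p-a)\qquad(1\leq a\leq p).$$
For $2\leq a<p$, two successive affine reflections, changing the entries
$$(2p-a,p-a-1)\mapsto(2p-a-1,p-a),\qquad(2p-a+1,p-a)\mapsto(2p-a,p-a+1),$$
show that $\nu(a+1)\uparrow\nu(a)$. For $a=1$, use
$$(3p-1,p-2)\mapsto(3p-2,p-1)\mapsto(2p-1,2p-2).$$
Now \eqref{top} gives (2) for $a\leq p$. The case $a=p+1$ reduces to this one by the isomorphism $\Ext^j(\nabla(\la),\nabla(\mu))\cong\Ext^j(\nabla(\mu'),\nabla(\la'))$, which holds for $e\geq|\la|$ \cite{AB,Do2}.
\end{proof}

\begin{proposition}\label{nonzero}
Let $1\leq l<p$. Let $a\leq p+1$ be the largest integer such that $(-1)^{a-1}=\ep$ and $\nu(a)$ has at most $2l+d$ parts. If $(l,a)\neq(1,p+1)$, then
$$H^{2(a-l)}(G,\nabla'(\nu(l))^*)\neq0.$$
\end{proposition}

\begin{proof}
Put $\nu=\nu(l)$, and note that $a\geq l$. The quotient $\GL(U')/G$ is the affine variety of nondegenerate $\ep$-symmetric forms on $U'$. Its coordinate ring is $S(\Pi U')[f^{-1}]$, where $f$ is the discriminant or the Pfaffian. By Frobenius reciprocity,
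$$H^j(G,\nabla'(\nu)^*)\cong\Ext^j_{\GL(U')}\big(\nabla'(\nu),S(\Pi U')[f^{-1}]\big).$$
Only the component of degree $2p$ matters. By (G3), it is an increasing union of modules with good filtrations, beginning with $S^p(\Pi U')$. Their quotients by $S^p(\Pi U')$ have good filtrations in which no highest weight is polynomial. Since $\Ext^*(\nabla'(\nu),\nabla'(\kappa))=0$ unless $\kappa\unlhd\nu$, we obtain
$$H^j(G,\nabla'(\nu)^*)\cong\Ext^j_{\GL(U')}\big(\nabla'(\nu),S^p(\Pi U')\big).$$

By linkage, (G3) and Lemma \ref{chain}(1), the only factors of $S^p(\Pi U')$ which can contribute are the $\nabla'(\nu(a'))$ with $l\leq a'\leq a$ and $a'\equiv a\pmod2$. By Lemma \ref{chain}(2), the factor with $a'=a$ contributes in degree $2(a-l)$. The others contribute only in degrees at most $2(a-l)-4$, so they cannot cancel it.
\end{proof}

\section{The bad primes}

It remains to choose $l$ so that the class in Proposition \ref{nonzero} lies above the bound of Corollary \ref{vanish}.

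\begin{theorem}\label{bad}
An odd prime $p$ is bad for $N$ whenever $L\geq p+2$, except possibly in the following cases, where it is bad under the stronger condition shown:
\begin{itemize}
\item[(1)] $\ep=1$ and $p=3$, where the condition is $L\geq7$;
\item[(2)] $\ep=-1$, $d=4$ and $p=7$, where the condition is $L\geq15$;
\item[(3)] $\ep=-1$, $d=2$ and $p\geq5$, where the condition is $L\geq13p$.
\end{itemize}
\end{theorem}

\begin{proof}
Case (3) is treated in Appendix A. In all other cases, choose $l$ from the following table.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c|c}
&l&a&m-l&2(a-l)&b\\\hline
\ep=1&\frac{p-1}2&p&0&p+1&p\\
\ep=-1,\;d\geq p-1&\frac{p+1}2&p+1&0&p+1&p\\
\ep=-1,\;d=p-3\geq8&2&p-1&1&2p-6&p+\frac d2\\
\ep=-1,\;4\leq d\leq p-5&\frac{p-1-d}2&p-1&1&p-1+d&p+\frac d2\\
\ep=-1,\;d=4,\;p=7&1&6&1&10&9
\end{array}
$$
Here $a$ is as in Proposition \ref{nonzero}, and $m,b$ are as in Corollary \ref{vanish} for $\nu=\nu(l)$. To check the values of $m$, note that $r_{l+2}-r_l=2p+2d>2p$ in the first row. For $\ep=-1$, use
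$$r_{l+1}-r_l=2l+d+2,\qquad r_{l+2}-r_l=4l+2d+6.$$
In every row, $2(a-l)>b$.

Choose $N$ so that $L=\nu_1+l$. This means $L=p+2$ if $l\geq2$, and $L=2p+1$ if $l=1$. The latter occurs exactly in cases (1) and (2). In either event $L$ is odd. Moreover, $\nu_1-\nu_l+l-1<p$, so the $\GL(W)$-module $\Delta(\nu)$ is simple.

If $p$ were good for $N$, then Corollary \ref{vanish}(2) would give $H^{2(a-l)}(G,\nabla'(\nu)^*)=0$, contrary to Proposition \ref{nonzero}. Hence $p$ is bad for this $N$, and so for all larger $N$.
\end{proof}

We have $L=N-t+2$ for minors of size $t$, and $L=N-2t+1$ for Pfaffians of size $2t$. Theorems \ref{good} and \ref{bad} therefore give the following criteria.

\begin{corollary}\label{criterion}
\begin{itemize}
\item[(1)] Let $2\leq t\leq N$, and let $p\geq5$ be a prime different from $N-t+1$. The $t$-minors of a generic symmetric $N\times N$ matrix have the same graded Betti numbers in characteristics $p$ and $0$ if and only if $p>N-t+1$.
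\item[(2)] Let $6\leq2t\leq N$, and let $p$ be an odd prime different from $N-2t$, with $(t,p)\neq(3,7)$. The $2t$-Pfaffians of a generic alternating $N\times N$ matrix have the same graded Betti numbers in characteristics $p$ and $0$ if and only if $p>N-2t$.
\end{itemize}
\end{corollary}

\begin{remark}
(1) The boundary value excludes no odd prime when the symmetric determinantal ring is not Gorenstein, or when the alternating matrix has even size. For example, all odd bad primes are determined for Pfaffians of size at least $8$ of any matrix of even size.

(2) A minimal graded free resolution over $\mathbb Z$ exists only if every prime is good. So none exists for the symmetric $t$-minors when $t\geq2$ and $N\geq t+5$.

(3) For $\ep=d=1$ and $p=5$, Theorem \ref{bad} gives $N=7$, which is Andersen's example \cite{An}. For $\ep=d=1$ and general $p$, the degree $r_l+2p$ used in the proof is $(p^2+6p+1)/4$. This agrees with the pattern in Jonsson's computations \cite{Jo}.
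\end{remark}

\appendix
\section{The Pl\"ucker ideals}

Let $\ep=-1$ and $d=2$, so that $R$ is the homogeneous coordinate ring of the Grassmannian of $2$-planes. Here the choice in the fourth row of the table gives only $2(a-l)=b$, and we use a larger weight.

\begin{proposition}
If $p\geq5$ and $L\geq13p$, then $p$ is bad for $N$.
\end{proposition}

\begin{proof}
Take $l=(p-3)/2$, so that $G=Sp_{p-1}$, and let $\nu=((12p)^l)$. Then $\nu_1+l\leq L$, and the $\GL(W)$-module $\Delta(\nu)$ is one dimensional. The zero weight of $G$ is regular, and $\nu$ is $p$ times a sum of positive roots. So $0\uparrow\nu$, and
$$\ell(\nu)=12\sum_{i=1}^l(2i+1)=12l^2+24l.$$
By \eqref{top}, we have $H^{\ell(\nu)}(G,\Delta_G(\nu))\neq0$.

On the other hand, $|\nu|=24l^2+36l$ and $r_{7l}-r_l=48l^2+18l>|\nu|$. Hence $m-l<6l$ in Corollary \ref{vanish}, and
$$b=\tfrac12|\nu|+m-l<12l^2+24l=\ell(\nu).$$
By part (1) of that corollary, $p$ cannot be good.
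\end{proof}

\end{document}
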